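\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\allowdisplaybreaks

\begin{document}

\title[Entropy-bounded solutions: a short proof]{Entropy-bounded solutions
to the compressible Navier-Stokes equations with far field vacuum: a short
proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xin proved that the one-dimensional compressible Navier-Stokes
equations without heat conduction are well-posed in the presence of far
field vacuum, and that a slowly decaying density allows the solution to keep
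a bounded entropy and an $H^1$ velocity and temperature. We give a short
proof of their local and global theorems. Once the effective viscous flux is
known, the Jacobian of the flow and the internal energy solve a linear system
of ordinary differential equations. The whole problem thus becomes one
equation for the flux, and a single contraction in a Banach algebra gives
existence, uniqueness, and regularity. The density is never regularized, and
no compactness argument is used.
\end{abstract}

\maketitle

\section{Introduction}

A viscous ideal gas on the real line is described by its density $\rho$,
velocity $u$, and pressure $p$. Without heat conduction and external forces,
these satisfy
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&\rho(u_t+uu_x)-\mu u_{xx}+p_x=0,\\
&p_t+up_x+\gamma u_xp=(\gamma-1)\mu u_x^2,
\end{aligned}
\right.
\qquad(\rho,u,p)|_{t=0}=(\rho_0,u_0,p_0),
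\end{equation}
with constants $\mu>0$ and $\gamma>1$. The temperature $\theta$ and the
entropy $s$ are given by
\[
p=R\rho\theta=Ae^{s/c_v}\rho^\gamma,
\]
where $R,A>0$ and $c_v=R/(\gamma-1)$. Both are quotients by powers of $\rho$,
so estimates on $(\rho,u,p)$ do not by themselves control them near vacuum.

For densities bounded away from zero, the local theory of the compressible
Navier-Stokes equations goes back to Nash \cite{Nash} and Itaya \cite{Itaya},
and the one-dimensional global theory for heat conducting gases to
Kazhikhov--Shelukhin \cite{KS}. With vacuum allowed, Lions \cite{Lions}
constructed global weak solutions for isentropic flows, and Cho--Kim
\cite{CK} constructed local strong solutions of the full system in
homogeneous Sobolev spaces. For compactly supported densities there are
obstructions to going further: see the blow-up theorems of Xin \cite{Xin} and
Xin--Yan \cite{XY}, and the non-existence theorem in inhomogeneous Sobolev
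spaces of Li--Wang--Xin \cite{LWX}.

Li--Xin \cite{LX} discovered that the situation is different when the density
is positive and tends to zero slowly at infinity. Their work was followed by
results for bounded intervals \cite{Li}, for heat conducting gases
\cite{LX2}, and for planar magnetohydrodynamics \cite{LLLZ}. Our purpose is
to give a simpler proof of the theorems of \cite{LX}, which we now state.

We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\R)$, and abbreviate
$L^r(0,T;E)$ and $C([0,T];E)$ to $L^r_TE$ and $C_TE$. Numbered statements of
\cite{LX} are those of the arXiv version of October 2017.

\begin{theorem}[\textbf{Local well-posedness}]\label{localE}
Suppose that $\rho_0$ is bounded and has a positive lower bound on each
bounded interval, that $p_0\geq0$, and that
$(\rho_0',\sqrt{\rho_0}u_0,u_0',p_0,p_0'/\sqrt{\rho_0})\in L^2$.

(i) For some $T>0$ depending only on $\gamma,\mu,\|\rho_0\|_\infty,
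\|u_0'\|_2$, and $\|p_0\|_2$, problem \eqref{NS} has exactly one solution
with
\begin{equation}\label{classE}
\begin{gathered}
(\rho-\rho_0,\sqrt\rho u,p-p_0)\in C_TL^2,\qquad
(\rho_x,u_x,p_x)\in L^\infty_TL^2,\\
(u_{xx},\sqrt\rho u_t)\in L^2_TL^2,\qquad
\rho_t\in L^\infty_TL^2_{\rm loc},\qquad p_t\in L^4_TL^2_{\rm loc}.
\end{gathered}
\end{equation}

(ii) If also $(\rho_0^{-1/2})'\in L^\infty$ and
$\rho_0^{-\delta/2}(\mu u_0'-p_0)\in L^2$ for some $\delta>0$, then
\[
\left\{
\begin{aligned}
&u\in L^\infty_TH^1,&&\text{if }u_0\in H^1\text{ and }\delta\geq1,\\
&\theta\in L^\infty_TH^1,&&\text{if }\theta_0\in H^1\text{ and }\delta\geq1,\\
&s\in L^\infty_TL^\infty,&&\text{if }s_0\in L^\infty\text{ and }
\delta\geq\gamma.
\end{aligned}
\right.
\]
\end{theorem}

\begin{theorem}[\textbf{Global well-posedness}]\label{globalE}
If, moreover, $\rho_0,p_0\in L^1$, then both parts of Theorem \ref{localE}
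hold for every $T\in(0,\infty)$.
\end{theorem}

The proof in \cite{LX} first solves the problem without vacuum. It then
derives estimates for each unknown, independent of the lower bound of the
density, and passes to the limit twice by compactness. Uniqueness is proved
separately, and the estimates on the effective viscous flux are derived a
second time, with cut-off functions, for the global theorem. The closest
later work known to us, \cite{Li}, also proceeds by approximation,
compactness, and a separate uniqueness proof.

We take the flux $G$ as the only unknown. Let $J$ be the Jacobian of the flow
and $q$ the product of $J$ and the pressure. Along particle paths,
\[
\mu J_t=GJ+q,\qquad\mu q_t=(\gamma-1)G(GJ+q),
\]
and this system is \emph{linear} in $(J,q)$. The remaining equation, for $G$,
has diffusion coefficient $\mu/\rho_0$, which is bounded below in spite of the
vacuum. Its energy space is a Banach algebra, in which all the nonlinear terms
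are handled by Gronwall's inequality. Existence and uniqueness then come from
one contraction, and the bounds on the temperature and the entropy are read
off from the variation of constants formula for $q$. Beyond elementary facts,
we use only the theorem of J.-L. Lions on linear parabolic equations.

To our knowledge this reduction is new, but several ingredients are not. The
Lagrangian formulation, the energy identity for $G$ with weights
$(\rho_0+\varepsilon)^{-\delta}$, and the integration by parts in
\eqref{globalG} come from \cite{LX}. Bounding $J$ from below through the time
integral of the flux is the idea of Kazhikhov--Shelukhin \cite{KS}. The role
of the effective viscous flux is well known from Hoff \cite{Hoff} and Lions
\cite{Lions}. Contraction around a frozen operator in Lagrangian coordinates
is also a familiar method; see Danchin \cite{Danchin}. Everything we need
from these works is proved below.

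Section \ref{secL} states the sharper Lagrangian versions of the theorems.
Section \ref{secR} carries out the reduction, and Sections \ref{secloc} and
\ref{secglo} treat the local and the global theory.

\section{Reformulation in Lagrangian coordinates and main results}
\label{secL}

Let $\eta(y,t)$ be the flow of $u$. Put $J=\eta_y$ and
$(\varrho,v,\pi)(y,t)=(\rho,u,p)(\eta(y,t),t)$. Conservation of mass gives
$J\varrho=\varrho_0$. In terms of the effective viscous flux
\[
G:=\mu\frac{v_y}{J}-\pi,
\]
problem \eqref{NS} becomes
\begin{equation}\label{L}
\begin{gathered}
J_t=v_y,\qquad\varrho_0v_t=G_y,\qquad
\pi_t+\gamma\frac{v_y}J\pi=(\gamma-1)\mu\Big(\frac{v_y}J\Big)^2,\\
(J,v,\pi)|_{t=0}=(J_0,v_0,\pi_0).
\end{gathered}
\end{equation}
Here $J_0\equiv1$, but we allow general $J_0$, as in \cite{LX}. We set
\[
\varrho=\frac{\varrho_0}J,\quad\vartheta=\frac\pi{R\varrho},\quad
s=c_v\log\frac\pi{A\varrho^\gamma},\quad
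\vartheta_0=\frac{\pi_0}{R\varrho_0},\quad
s_0=c_v\log\frac{\pi_0}{A\varrho_0^\gamma},
\]
and $G_0=\mu v_0'/J_0-\pi_0$. The hypotheses, in which
$\bar\varrho,\underline J,\bar J,K_0,\delta$ are positive constants, are
\begin{gather}
\varrho_0\leq\bar\varrho,\qquad\inf_{(-r,r)}\varrho_0>0\quad
\text{for all }r>0,\tag{H1}\\
\Big(\sqrt{\varrho_0}v_0,v_0',\pi_0,\frac{\pi_0'}{\sqrt{\varrho_0}},
\frac{J_0'}{\sqrt{\varrho_0}}\Big)\in L^2,\qquad\pi_0\geq0,\qquad
\underline J\leq J_0\leq\bar J,\tag{H2}\\
\big|(\varrho_0^{-1/2})'\big|\leq K_0/2,\qquad
\varrho_0^{-\delta/2}G_0\in L^2,\tag{H3}\\
\varrho_0\in L^1,\qquad\pi_0\in L^1.\tag{H4}
\end{gather}

\begin{definition}\label{def}
A strong solution on $[0,T]$ is a triple $(J,v,\pi)$ that satisfies
\eqref{L} almost everywhere, with $\inf J>0$, $\pi\geq0$, and
\begin{gather*}
(J-J_0,\sqrt{\varrho_0}v,\pi)\in C_TL^2,\qquad
\Big(J_t,v_y,\frac{J_y}{\sqrt{\varrho_0}},\frac{\pi_y}{\sqrt{\varrho_0}}\Big)
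\in L^\infty_TL^2,\\
\Big(\sqrt{\varrho_0}v_t,\frac{v_{yy}}{\sqrt{\varrho_0}}\Big)\in L^2_TL^2,
\qquad\pi_t\in L^4_TL^2.
\end{gather*}
It is global if this holds for every finite $T$.
\end{definition}

\begin{theorem}[\textbf{Local well-posedness}]\label{LOCAL}
Let (H1) and (H2) hold.

(i) For some $T>0$ depending only on $\gamma,\mu,\bar\varrho,\underline J,
\bar J,\|v_0'\|_2$, and $\|\pi_0\|_2$, problem \eqref{L} has exactly one
strong solution on $[0,T]$.

(ii) If (H3) holds as well, then
\begin{equation}\label{ADR1}
\varrho_0^{-\delta/2}G\in L^\infty_TL^2\cap L^4_TL^\infty,\qquad
\varrho_0^{-(\delta+1)/2}G_y\in L^2_TL^2,
\end{equation}
and
\begin{equation}\label{ADR2}
\left\{
\begin{aligned}
&v\in L^\infty_TH^1,&&\text{if }v_0\in H^1\text{ and }\delta\geq1,\\
&\vartheta\in L^\infty_TH^1,&&\text{if }\vartheta_0\in H^1\text{ and }
\delta\geq1,\\
&s\in L^\infty_TL^\infty,&&\text{if }s_0\in L^\infty\text{ and }
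\delta\geq\gamma.
\end{aligned}
\right.
\end{equation}
\end{theorem}

\begin{theorem}[\textbf{Global well-posedness}]\label{GLOBAL}
Let (H1), (H2), and (H4) hold, with $J_0\equiv1$.

(i) Problem \eqref{L} has exactly one global strong solution. For all
$t\geq0$,
\begin{equation}\label{cons}
\begin{gathered}
\int_\R\Big(\frac{\varrho_0v^2}2+\frac{J\pi}{\gamma-1}\Big)dy=\mathcal E_0
:=\int_\R\Big(\frac{\varrho_0v_0^2}2+\frac{\pi_0}{\gamma-1}\Big)dy,\\
\int_\R\varrho_0v\,dy=\int_\R\varrho_0v_0\,dy,\qquad
J\geq c_0:=\exp\Big(-\frac1\mu\sqrt{2\mathcal E_0\|\varrho_0\|_1}\Big).
\end{gathered}
\end{equation}

(ii) If (H3) holds as well, then \eqref{ADR1} and \eqref{ADR2} hold for every
finite $T$.
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.2 of \cite{LX}, with three small improvements.
The time $T$ does not depend on $\|\pi_0\|_\infty$. The bound on $\vartheta$
does not require $J_0'/\varrho_0\in L^2$. The global theorem does not require
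$\varrho_0\geq A_0(1+|y|)^{-2}$; a way to remove this assumption by a further
approximation is indicated in \cite[Remark 2.6]{LX}. In Theorem \ref{localE}
we have made explicit the conditions $\rho_0\in L^\infty$ and $p_0\geq0$,
which \cite{LX} states in the Lagrangian version.
\end{remark}

\begin{remark}
We have also corrected two misprints. First, $G_0$ appears in \cite{LX} as
$\mu v_0'-\pi_0$, which is the initial flux only for $J_0\equiv1$. Our form
of the condition on $G_0$ is necessary for \eqref{ADR1}, by Fatou's lemma and
the continuity of $G$ in $L^2$ proved below.

Second, the lower bound of $J$ appears there as
$\exp(-2\sqrt{2\mathcal E_0}\,\|\varrho_0\|_1/\mu)$, a square root on
$\|\varrho_0\|_1$ having been lost in H\"older's inequality. With the root
restored the bound is $c_0^2$, which follows from ours. Without it the bound
is false. Indeed, the symmetry
$(\varrho_0,J,v,\pi)\mapsto(\lambda^{-2}\varrho_0,J,\lambda v,\pi)
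(y/\lambda,t)$ preserves $\inf J$ and multiplies
$\sqrt{\mathcal E_0}\|\varrho_0\|_1$ by $\lambda^{-1/2}$. Letting
$\lambda\to\infty$ would give $J\geq1$ for all data, whereas
$(J-1)/t\to v_0'$ in $L^2$ as $t\to0$.
\end{remark}

\section{Reduction to one equation for the effective viscous flux}
\label{secR}

From now on (H1) and (H2) are in force, and $(\cdot,\cdot)$ is the inner
product of $L^2$. Define
\begin{align*}
V&=\{f\in L^2:f'/\sqrt{\varrho_0}\in L^2\},&
\|f\|_V^2&=\|f\|_2^2+\|f'/\sqrt{\varrho_0}\|_2^2,\\
\B&=\{f\in L^\infty:f'/\sqrt{\varrho_0}\in L^2\},&
\|f\|_\B&=\|f\|_\infty+\|f'/\sqrt{\varrho_0}\|_2,
\end{align*}
and
\[
\X=L^2_TV,\qquad a(f,\varphi)=\mu\int_\R\frac{f'\varphi'}{\varrho_0}\,dy.
\]
By (H1), $V$ is a separable Hilbert space with $C_c^\infty\subset V\subset
H^1$, and
\begin{equation}\label{sob}
\|f\|_\infty^2\leq\|f\|_2\|f'\|_2\leq
\bar\varrho^{1/2}\|f\|_2\|f'/\sqrt{\varrho_0}\|_2.
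\end{equation}
Hence $V\hookrightarrow\B$ and
$L^\infty_TL^2\cap\X\subset L^4_TL^\infty$. By the product rule, $\B$ is a
Banach algebra and
\begin{equation}\label{alg}
\|f\varphi\|_V\leq C(\bar\varrho)\|f\|_\B\|\varphi\|_V.
\end{equation}
Also, $1/f\in\B$ if $f\in\B$ and $\inf f>0$. In particular, (H2) gives
$J_0^{\pm1}\in\B$ and $q_0:=J_0\pi_0\in V$.

We use the following classical results of J.-L. Lions; see
\cite[Chapter XVIII, \S\S1 and 3]{DL} and \cite[Theorem 10.9]{Brezis}. Let
$V$ be continuously and densely embedded in a Hilbert space $H$, identify
$H$ with its dual, and put $W=\{h\in L^2_TV:h_t\in L^2_TV'\}$.
\begin{itemize}
\item[(L1)] $W\hookrightarrow C_TH$, and $C^1([0,T];V)$ is dense in $W$.
\item[(L2)] Let $a$ be a bounded bilinear form on $V$ with
$a(\varphi,\varphi)+\|\varphi\|_H^2\geq c\|\varphi\|_V^2$, $c>0$. For
$h_0\in H$ and $\ell\in L^2_TV'$ there is a unique $h\in W$ with
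$h_t+a(h,\cdot)=\ell$ and $h(0)=h_0$. If $T\leq1$, then
$\|h\|_{L^2_TV}\leq C(c)(\|h_0\|_H+\|\ell\|_{L^2_TV'})$.
\end{itemize}
We take $H=L^2$ unless stated otherwise.

The first proposition disposes of all boundary terms at infinity.

\begin{proposition}\label{ibp}
If $\sqrt{\varrho_0}v\in L^2$, $v'\in L^2$, and $\varphi\in V$, then
$\int_\R v\varphi'\,dy=-\int_\R v'\varphi\,dy$.
\end{proposition}

\begin{proof}
Both integrands are in $L^1$. Since $\varphi$ vanishes at infinity,
$\varphi_\varepsilon=(|\varphi|-\varepsilon)_+\operatorname{sgn}\varphi$ has
compact support, so the identity holds for $\varphi_\varepsilon$. Now
$|\varphi_\varepsilon|\leq|\varphi|$,
$\varphi_\varepsilon'=\varphi'1_{\{|\varphi|>\varepsilon\}}$, and
$\varphi'=0$ a.e.\ on $\{\varphi=0\}$. Let $\varepsilon\to0$ and use
dominated convergence.
\end{proof}

Put $q=J\pi$. The definition of $G$ reads $\mu v_y=JG+q$. Given $J_t=v_y$,
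the pressure equation in \eqref{L} is equivalent to
\begin{equation}\label{eqq}
q_t=(\gamma-1)v_yG.
\end{equation}
This leads us to consider, for a given $g\in\X$, the linear system
\begin{equation}\label{ode}
\mu J_t=gJ+q,\qquad\mu q_t=(\gamma-1)g(gJ+q),\qquad(J,q)|_{t=0}=(J_0,q_0).
\end{equation}

\begin{proposition}\label{propode}
For $g\in\X$, system \eqref{ode} has a unique solution
$(J[g],q[g])\in W^{1,1}(0,T;\B\times V)$. With $\Phi=\int_0^tg\,d\tau$ and
$\kappa=(\gamma-1)/\mu$, it satisfies
\begin{equation}\label{duh}
q=e^{\kappa\Phi}\Big(q_0+\kappa\int_0^te^{-\kappa\Phi}Jg^2\,d\tau\Big)\geq0,
\qquad J\geq J_0e^{\Phi/\mu}.
\end{equation}
Let $N(g)=q[g]+(J[g]-J_0)g$. If $g,\tilde g$ have norm at most $r$ in $\X$,
then
\begin{gather}
\sup_{0\leq t\leq T}\big(\|J[g]\|_\B+\|q[g]\|_V\big)\leq C,\label{odebd}\\
\|N(g)\|_\X\leq C\sqrt T,\qquad
\|N(g)-N(\tilde g)\|_\X\leq C\sqrt T\,\|g-\tilde g\|_\X,\label{Nbd}
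\end{gather}
where $C$ depends only on $\gamma,\mu,\bar\varrho$ and on upper bounds for
$r,T,\|J_0\|_\B,\|q_0\|_V$.
\end{proposition}

\begin{proof}
Write \eqref{ode} as $(J,q)_t=L(g)(J,q)$. By \eqref{alg}, the operator $L(g)$
on $\B\times V$ satisfies
\[
\|L(g)\|\leq C(1+\|g\|_V^2),\qquad
\|L(g)-L(\tilde g)\|\leq C(1+\|g\|_V+\|\tilde g\|_V)\|g-\tilde g\|_V.
\]
The right-hand sides are integrable in time. So the linear equation has a
unique solution on all of $[0,T]$, and Gronwall's inequality gives
\eqref{odebd} and
\[
\sup_t\big(\|J-\tilde J\|_\B+\|q-\tilde q\|_V\big)\leq C\|g-\tilde g\|_\X,
\]
where $(\tilde J,\tilde q)$ corresponds to $\tilde g$. Inserting these bounds
in $J-J_0=\mu^{-1}\int_0^t(gJ+q)\,d\tau$ and using the Cauchy--Schwarz
inequality in time, we get
\[
\sup_t\|J-J_0\|_V\leq C\sqrt T,\qquad
\sup_t\|J-\tilde J\|_V\leq C\sqrt T\,\|g-\tilde g\|_\X.
\]
Now \eqref{Nbd} follows from \eqref{alg} and
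$\|\cdot\|_\X\leq\sqrt T\sup_t\|\cdot\|_V$.

The formula for $q$ is variation of constants. Fix $y$. As long as
$J(y,\cdot)>0$, the formula gives $q\geq0$, hence $\mu J_t\geq gJ$ and
$J\geq J_0e^{\Phi/\mu}$. Thus $J(y,\cdot)$ never reaches zero, and
\eqref{duh} holds on $[0,T]$.
\end{proof}

We now show that \eqref{L} is equivalent to the following equation for
$G\in\X$:
\begin{equation}\label{F}
\big(J[G]G+q[G],\varphi\big)+\int_0^ta(G,\varphi)\,d\tau=\mu(v_0',\varphi)
\quad\text{for all }\varphi\in V\text{ and a.e.\ }t.
\end{equation}
The original unknowns are recovered by
\begin{equation}\label{rec}
J=J[G],\qquad\pi=\frac{q[G]}{J[G]},\qquad
v=v_0+\frac1{\varrho_0}\int_0^tG_y\,d\tau.
\end{equation}

\begin{proposition}\label{equiv}
(i) Let $(J,v,\pi)$ solve \eqref{L}, with $J$ and $\pi$ absolutely continuous
in $t$ for a.e.\ $y$, and
\[
\inf J>0,\qquad(v_y,\pi)\in L^\infty_TL^2,\qquad
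\sqrt{\varrho_0}v\in H^1(0,T;L^2),
\]
as is the case for every strong solution. Then its flux $G$ belongs to $\X$
and satisfies \eqref{F} and \eqref{rec}.

(ii) Conversely, if $G\in\X$ solves \eqref{F}, then \eqref{rec} defines a
strong solution with flux $G$. Moreover,
\begin{equation}\label{reg}
J\in C_T\B,\qquad\pi\in C_TV,\qquad(v_y,G)\in C_TL^2\cap\X.
\end{equation}
\end{proposition}

\begin{proof}
(i) We have $G\in L^\infty_TL^2$ and
$G_y/\sqrt{\varrho_0}=\sqrt{\varrho_0}v_t\in L^2_TL^2$, so $G\in\X$. By
\eqref{eqq}, for a.e.\ $y$ the pair $(J,J\pi)(y,\cdot)$ solves the linear
system \eqref{ode} with $g=G(y,\cdot)$. It therefore equals
$(J[G],q[G])(y,\cdot)$. Together with $\varrho_0v_t=G_y$, this gives
\eqref{rec}. For $\varphi\in V$, Proposition \ref{ibp} yields
\[
(JG+q,\varphi)-\mu(v_0',\varphi)=\mu\big((v-v_0)_y,\varphi\big)
=-\mu\int_\R(v-v_0)\varphi'\,dy=-\int_0^ta(G,\varphi)\,d\tau.
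\]

(ii) By \eqref{rec}, $\varrho_0v_t=G_y$ and
$\sqrt{\varrho_0}v\in H^1(0,T;L^2)$. For $\varphi\in C_c^\infty$, equation
\eqref{F} reads $(JG+q,\varphi)=-\mu\int_\R v\varphi'\,dy$, so
$\mu v_y=JG+q$. Thus $G$ is the flux, and \eqref{ode} becomes $J_t=v_y$ and
\eqref{eqq}. Hence \eqref{L} holds.

Proposition \ref{propode} gives $J\in C_T\B$, $\inf J>0$,
$0\leq\pi\in C_TV$, and $v_y\in\X$. By \eqref{F},
$\mu(v_y)_t=-a(G,\cdot)\in L^2_TV'$. So $v_y\in C_TL^2$ by (L1), and
$G=\mu v_y/J-\pi\in C_TL^2$, which proves \eqref{reg}. Finally,
$v_y\in L^4_TL^\infty$ by \eqref{sob}, so the pressure equation gives
$\pi_t\in L^4_TL^2$. All the requirements of Definition \ref{def} are now
met.
\end{proof}

\section{Local existence in the presence of far field vacuum}\label{secloc}

By \eqref{reg}, the value of a strong solution at any time $t$ again
satisfies (H2), and the quantity
\[
M(t)=\|J\|_\B+\|1/J\|_\infty+\|J\pi\|_V+\|v_y\|_2
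\]
is finite.

\begin{proposition}\label{exist}
Problem \eqref{L} has at most one strong solution on any interval $[0,T]$. It
has a maximal strong solution on some interval $[0,T_*)$, and $M$ is
unbounded on $[0,T_*)$ if $T_*<\infty$.
\end{proposition}

\begin{proof}
Let $T\leq1$. For $f\in\X$, consider the linear problem for $G\in\X$,
\[
(J_0G+f,\varphi)+\int_0^ta(G,\varphi)\,d\tau=\mu(v_0',\varphi),
\qquad\varphi\in V.
\]
In terms of $h=G+f/J_0$, this is the integrated form of the problem in (L2),
with $H=L^2(J_0\,dy)$, $h_0=\mu v_0'/J_0$, and $\ell=a(f/J_0,\cdot)$. It
therefore has a unique solution $G=S(f)$, and by \eqref{alg} and linearity
\[
\|S(f)\|_\X\leq C_1\big(\|v_0'\|_2+\|f\|_\X\big),\qquad
\|S(f)-S(\tilde f)\|_\X\leq C_1\|f-\tilde f\|_\X,
\]
where $C_1$ depends only on $\mu,\bar\varrho$, and an upper bound for $M(0)$.

Equation \eqref{F} says exactly that $G=S(N(G))$. Take any
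$r\geq1+C_1\|v_0'\|_2$, and take $T$ so small that $C_1C\sqrt T\leq\frac12$,
with $C$ from \eqref{Nbd}. Then $S\circ N$ maps the closed ball of radius $r$
in $\X$ into itself and is a contraction there. By Proposition \ref{equiv}, a
strong solution exists for a time that depends only on
$\gamma,\mu,\bar\varrho$, and an upper bound for $M(0)$.

Two strong solutions with the same data coincide for a short time: choose $r$
larger than the norms of both fluxes. Restarting at the last time up to which
they coincide shows that they coincide throughout. Finally, if $T_*<\infty$
and $M$ were bounded, restarting close to $T_*$ would extend the solution
beyond $T_*$.
\end{proof}

The remaining estimates on $G$ all come from the next identity.

\begin{proposition}\label{propG}
Let $w=w(y)\geq0$ with $w,\,w'/\sqrt{\varrho_0}\in L^\infty$. For a strong
solution, $\int_\R wJG^2dy$ is absolutely continuous in $t$, and
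\begin{equation}\label{EG}
\begin{aligned}
\frac d{dt}\int_\R wJG^2dy+2a(G,wG)&=-(2\gamma-1)\int_\R wv_yG^2dy\\
&\leq\frac{2\gamma-1}\mu\|G\|_\infty\int_\R wJG^2dy.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Put $U=JG\in\X$ and $m=w/J$. By \eqref{F} and \eqref{eqq},
\[
\langle U_t,\varphi\rangle=-a(G,\varphi)-(\gamma-1)(v_yG,\varphi).
\]
Since $v_yG\in L^2_TL^2$, we have $U\in W$. Multiplication by $m$ is bounded
on $V$ uniformly in $t$, and $m_t=-wv_y/J^2\in L^2_TL^\infty$. Hence the
formula
\[
\frac d{dt}\int_\R mU^2dy=2\langle U_t,mU\rangle+\int_\R m_tU^2dy,
\]
which is clear for $U\in C^1([0,T];V)$, extends in integrated form to
$U\in W$ by (L1). As $mU=wG$ and $m_tU^2=-wv_yG^2$, this is the equality in
\eqref{EG}. The inequality follows from $\mu v_y=JG+q\geq-J\|G\|_\infty$.
\end{proof}

For the maximal solution, put
\[
Y(t)=\|\sqrt JG\|_2^2,\qquad D(t)=\|G_y/\sqrt{\varrho_0}\|_2^2,\qquad
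\Lambda(t)=\frac1\mu\int_0^t\|G\|_\infty\,d\tau.
\]

\begin{proposition}\label{life}
If $T_*<\infty$, then $\Lambda(t)\to\infty$ as $t\to T_*$, and
$T_*^3\,Y(0)^2>c$ for a constant $c=c(\gamma,\mu,\bar\varrho,\underline J)>0$.
\end{proposition}

\begin{proof}
By \eqref{duh}, and by \eqref{EG} with $w=1$ and Gronwall's inequality,
\begin{equation}\label{YD}
J\geq\underline Je^{-\Lambda(t)},\qquad
Y(t)+2\mu\int_0^tD\,d\tau\leq Y(0)e^{(2\gamma-1)\Lambda(t)}.
\end{equation}
Suppose that $\Lambda$ is bounded on $[0,T_*)$. Then $\|1/J\|_\infty$ and
$\|G\|_2$ are bounded, and $G\in L^2(0,T_*;V)$. By \eqref{odebd}, $\|J\|_\B$
and $\|q\|_V$ are bounded, and hence so is $\mu\|v_y\|_2=\|JG+q\|_2$. This
contradicts Proposition \ref{exist}.

Consequently $\Lambda(t)=1$ for some $t<T_*$. H\"older's inequality,
\eqref{sob}, and \eqref{YD} then give
\[
\mu^4\leq t^3\int_0^t\|G\|_\infty^4d\tau
\leq t^3\bar\varrho\,\sup_{[0,t]}\|G\|_2^2\int_0^tD\,d\tau
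\leq\frac{\bar\varrho e^{4\gamma}}{2\mu\underline J}\,t^3\,Y(0)^2.\qedhere
\]
\end{proof}

The next proposition needs no restriction on $T$, so it serves both the local
and the global theorem.

\begin{proposition}\label{weight}
Under (H3), every strong solution on $[0,T]$ satisfies \eqref{ADR1} and
\eqref{ADR2}.
\end{proposition}

\begin{proof}
By (H3), $|\varrho_0'|\leq K_0\varrho_0^{3/2}$. Thus the bounded weight
$w=(\varrho_0+\varepsilon)^{-\delta}$ satisfies
$|w'|\leq\delta K_0\sqrt{\varrho_0}\,w$, and
\[
2a(G,wG)=2\mu\int_\R\frac{wG_y^2+w'GG_y}{\varrho_0}\,dy
\geq\mu\int_\R\frac{wG_y^2}{\varrho_0}\,dy
-\mu\delta^2K_0^2\int_\R wG^2dy.
\]
Since $\inf J>0$ and $G\in L^1_TL^\infty$, Gronwall's inequality applied to
\eqref{EG} gives
\[
\sup_{0\leq t\leq T}\int_\R wG^2dy
+\int_0^T\!\!\int_\R\frac{wG_y^2}{\varrho_0}\,dy\,dt
\leq C\|\varrho_0^{-\delta/2}G_0\|_2^2,
\]
with $C$ independent of $\varepsilon$. By monotone convergence this also
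holds for $w=\varrho_0^{-\delta}$. As $\varrho_0$ and $\varrho_0'/\varrho_0$
are bounded, it follows that
\begin{equation}\label{hb}
h_\beta:=\varrho_0^{-\beta/2}G\in L^\infty_TL^2\cap L^2_TH^1\subset
L^4_TL^\infty\qquad(0\leq\beta\leq\delta).
\end{equation}
This proves \eqref{ADR1}.

If $\delta\geq1$, then $v_t=G_y/\varrho_0\in L^2_TL^2$, which gives the claim
on $v$. For the other two claims, divide the formula \eqref{duh} by
$\varrho_0^\beta$:
\begin{equation}\label{qb}
\frac q{\varrho_0^\beta}=e^{\kappa\Phi}\Big(J_0\frac{\pi_0}{\varrho_0^\beta}
+\kappa\int_0^te^{-\kappa\Phi}Jh_\beta^2\,d\tau\Big),\qquad
\Phi=\int_0^tG\,d\tau.
\end{equation}
The factors $J_0$, $J$, and $e^{\pm\kappa\Phi}$ are bounded in $\B$ and have
positive lower bounds, uniformly on $[0,T]$.

For $\beta=1$, the left side of \eqref{qb} is $R\vartheta$. We have
$\pi_0/\varrho_0=R\vartheta_0\in H^1$, and $h_1^2\in L^1_TH^1$ by \eqref{hb}.
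Elements of $\B$ are multipliers of $H^1$, so $\vartheta\in L^\infty_TH^1$.

For $\beta=\gamma$, the left side of \eqref{qb} is $AJ^{1-\gamma}e^{s/c_v}$.
The function $\pi_0/\varrho_0^\gamma=Ae^{s_0/c_v}$ lies between two positive
constants, and the integral is nonnegative and bounded by \eqref{hb}. Hence
$s$ is bounded above and below.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{LOCAL}}]
Part (i) follows from Propositions \ref{exist} and \ref{life}, because
$Y(0)\leq2\mu^2\|v_0'\|_2^2/\underline J+2\bar J\|\pi_0\|_2^2$. Part (ii) is
Proposition \ref{weight}.
\end{proof}

\section{Global existence in the presence of far field vacuum}\label{secglo}

\begin{proposition}\label{basic}
Under the assumptions of Theorem \ref{GLOBAL}, the maximal solution satisfies
\eqref{cons} on $[0,T_*)$.
\end{proposition}

\begin{proof}
By \eqref{eqq}, $q_t=(\gamma-1)v_yG\in L^\infty_TL^1$ for $T<T_*$. Hence
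$q(t)\in L^1$, and Proposition \ref{ibp} gives
\[
\frac d{dt}\int_\R\frac{\varrho_0v^2}2\,dy=\int_\R vG_y\,dy
=-\int_\R v_yG\,dy=-\frac d{dt}\int_\R\frac q{\gamma-1}\,dy.
\]
This is conservation of energy. In particular,
$\|\sqrt{\varrho_0}v\|_2\leq\sqrt{2\mathcal E_0}$.

The function $\Phi=\int_0^tG\,d\tau\in V$ vanishes at $y=\pm\infty$, and
$\Phi_y=\varrho_0(v-v_0)\in L^1$. Therefore
$\int_\R\varrho_0(v-v_0)\,dy=0$, and
\[
\|\Phi\|_\infty\leq\tfrac12\|\varrho_0(v-v_0)\|_1
\leq\sqrt{2\mathcal E_0\|\varrho_0\|_1}.
\]
By \eqref{duh}, $J\geq e^{\Phi/\mu}\geq c_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{GLOBAL}}]
Take $w=1$ in \eqref{EG} and apply Proposition \ref{ibp} with
$\varphi=G^2\in V$. Using \eqref{sob}, $J\geq c_0$, and Young's inequality,
we find
\begin{equation}\label{globalG}
\begin{aligned}
Y'+2\mu D&=2(2\gamma-1)\int_\R vGG_y\,dy
\leq2(2\gamma-1)\sqrt{2\mathcal E_0}\,\|G\|_\infty D^{1/2}\\
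&\leq CY^{1/4}D^{3/4}\leq\mu D+CY,
\end{aligned}
\end{equation}
with $C$ independent of $t$. If $T_*$ were finite, $Y$ and
$\int_0^tD\,d\tau$ would be bounded on $[0,T_*)$ by Gronwall's inequality.
Then $\Lambda$ would be bounded by \eqref{sob}, contradicting Proposition
\ref{life}. So $T_*=\infty$. Propositions \ref{exist}, \ref{basic}, and
\ref{weight} give the remaining assertions.
\end{proof}

It remains to return to Eulerian coordinates.

\begin{proof}[\textbf{Proof of Theorems \ref{localE} and \ref{globalE}}]
Solve \eqref{L} with $(\varrho_0,J_0,v_0,\pi_0)=(\rho_0,1,u_0,p_0)$, and put
$\eta=y+\int_0^tv\,d\tau$. Then $\eta_y=J$ lies between two positive
constants, and $v$ is locally bounded. So $(y,t)\mapsto(\eta,t)$ is locally
bi-Lipschitz. Composition with $\eta(\cdot,t)^{-1}$ is bounded on $L^2$,
$H^1$, and $L^\infty$ uniformly in $t$, and is strongly continuous in $t$ on
$L^2$.

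By the chain rule, $(\rho,u,p)=(\varrho_0/J,v,\pi)\circ\eta^{-1}$ solves
\eqref{NS}. The bounds on its $x$-derivatives, the continuity of
$\sqrt\rho u$ and $p$ in $L^2$, and the conclusions in (ii) carry over from
\eqref{reg}, Definition \ref{def}, and \eqref{ADR2}. The bounds on the time
derivatives follow from
\[
\rho_t=-u\rho_x-\rho u_x,\qquad u_t=v_t\circ\eta^{-1}-uu_x,\qquad
p_t=\pi_t\circ\eta^{-1}-up_x,
\]
since $u$ is locally bounded and $u_x\in L^2_TL^\infty$. Lastly,
$\rho(t_2)-\rho(t_1)=-b_x$ with $b=\int_{t_1}^{t_2}\rho u\,d\tau$, and
$\|b_x\|_2^2\leq\|b\|_2\|b_{xx}\|_2\leq C|t_2-t_1|$. Hence
$\rho-\rho_0\in C_TL^2$.

Conversely, any solution in the class \eqref{classE} has
$u_x\in L^2_TL^\infty$. It therefore has a flow $\eta$, and
$J=\exp\int_0^tu_x\circ\eta\,d\tau$ lies between two positive constants. In
Lagrangian variables $J\varrho=\rho_0$ and $v_t=(u_t+uu_x)\circ\eta$, so the
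hypotheses of Proposition \ref{equiv}(i) hold. By Proposition
\ref{equiv}(ii), $(J,v,\pi)$ is a strong solution, and it is unique by
Proposition \ref{exist}.
\end{proof}

\end{document}
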